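# Optimal discretization of stochastic integrals along stopping times and Besov spaces of smoothness zero

Claude

*Autonomous unpublished manuscript*

For the Brownian and the geometric Brownian motion we determine, up to an absolute constant, the smallest $L_2$-error with which a European pay-off can be hedged by trading at $n$ stopping times on average. The answer is a $K$-functional and is valid for every square-integrable pay-off, every dimension and every $n$. We also characterize the approximation rates by Besov spaces, find the exact asymptotic constant, and treat $L_p$-errors and a fixed number of stopping times.

## 1. Introduction

A replicating portfolio has to be adjusted continuously, whereas a trader can act only finitely often. Let $X$ be the Brownian motion or the geometric Brownian motion in $\mathbb R^d$, and represent a pay-off $g(X_1)\in L_2$ as

$$g(X_1)=\mathbb Eg(X_1)+\int_0^1\nabla G(u,X_u)\cdot dX_u,$$

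where $G$ solves the backward equation with terminal value $g$. If the integrand is replaced by a step process $v$ that changes at $N(v)$ stopping times, the trader is left with the error

$$C_t(v):=\int_0^t(\nabla G(u,X_u)-v_u)\cdot dX_u .$$

The problem is to make $C_1(v)$ small when the size $n$ of $N(v)$ is prescribed. It is governed by the matrix $\Gamma_t:=(\sigma D^2G\,\sigma)(t,X_t)$, where $\sigma$ is the diffusion coefficient of $X$. This matrix may blow up as $t\uparrow1$.

Deterministic time-nets are well understood for $d=1$. Equidistant nets give only the $L_2$-rate $n^{-1/4}$ for the binary option [14]. If $g$ has positive fractional smoothness, nets concentrated near maturity restore the rate $n^{-1/2}$ [8, 10]. Geiss and Toivola [11] proved that for these nets the same smoothness is equivalent to the existence of a square-integrable weak limit of the rescaled error. Hujo [15] found pay-offs for which no deterministic nets reach $n^{-1/2}$, and Seppälä [18] showed that this rate is reached exactly when $\int_0^1\|\Gamma_t\|_{L_2}dt<\infty$.

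Less is known for stopping times. Martini and Patry [16] studied the problem with at most $n$ trades by optimal stopping. C. Geiss and S. Geiss [9] showed that the rate cannot be better than $n^{-1/2}$ unless $g$ is affine. In [12] the error of a given net is estimated from both sides, provided that each time-knot is known at the preceding one.

The results on optimal stopping-time nets are asymptotic. Fukasawa [6, 7] found a sharp lower bound for $d=1$ among schemes subject to convergence and uniform integrability conditions, and attained it under boundedness assumptions. Gobet and Landon [13] obtained an almost sure counterpart in $\mathbb R^d$, and Cai, Rosenbaum and Tankov [4, 5] obtained bounds in probability for general tracking problems. Such results do not control the mean square error up to a singular maturity. As the binary option shows, the rate in distribution and the rate in $L_2$ can differ.

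This leaves two questions. How small can the error be for a given pay-off and a given $n$? Which notion of smoothness decides the rate when all stopping times are allowed?

We answer both by showing that

$$\inf_{\mathbb EN(v)\le n}\|C_1(v)\|_{L_2}\ \sim\ \inf_{\Gamma=\Gamma'+\Gamma''}\left\{\Big(\mathbb E\int_0^1(1-t)|\Gamma'_t|^2dt\Big)^{1/2}+\frac1{\sqrt n}\,\mathbb E\int_0^1|\Gamma''_t|\,dt\right\}\tag{1}$$

with constants independent of $g$, $d$ and $n$. We proceed in the following order.

- Theorem 3.1 contains (1) and shows that a simple rule is optimal up to an absolute constant: trade whenever the quadratic variation of the error since the last trade reaches a fixed level. The theorem also gives the limit of $\sqrt n$ times the optimal error for all $g(X_1)\in L_2$. This limit is the expectation of the quantity found in [6, 13].
- Corollary 3.2 describes the approximation rates by Besov spaces of smoothness zero. The rate $n^{-1/2}$ holds if and only if $\int_0^1\|\Gamma_t\|_{L_1}dt<\infty$.
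- Theorem 4.1 characterizes the rate $n^{-1/2}$ in $L_p$ under any moment constraint on $N(v)$. Theorem 4.2 gives the exact asymptotic constant for the constraint $N(v)\le n$ of [9, 16] through a backward equation. In Example 4.3, $n$ stopping times give the rate $n^{-1/2}$ for a bounded pay-off while deterministic nets converge as slowly as we wish.
- Sections 5 and 6 contain the proofs. We use the quartic test function from the asymptotic analysis of fixed transaction costs [1, 2], together with the matrix equation of [13]. The new step is to regularize this function at a level proportional to $(1-t)^{-1}$. Because $\Gamma$ is a martingale, its fluctuations then cost only a small fraction of the main term, and no passage to a limit is needed.

Two problems remain open here.

- Under the constraint $N(v)\le n$, our sufficient condition for the rate $n^{-1/2}$ requires slightly more integrability than our necessary one.
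- For general multi-dimensional diffusions $\Gamma$ is no longer a martingale, and a substitute for Lemma 5.2 would be needed.

## 2. Notation

Let $B=(B_t)_{t\in[0,1]}$ be a standard $d$-dimensional Brownian motion with its augmented filtration $(\mathcal F_t)$. Either $X=B$ and $\sigma\equiv I$, or $X=S$ with $S^i_t=e^{B^i_t-t/2}$ and $\sigma(z)=\operatorname{diag}(z)$. We write $|\cdot|$ for the Euclidean and Hilbert–Schmidt norms and $\|\cdot\|$ for the operator norm. Throughout, $g$ is a Borel function with $g(X_1)\in L_2$. For $t<1$ put

$$G(t,z):=\mathbb E(g(X_1)|X_t=z),\qquad \varphi_t:=\nabla G(t,X_t),\qquad \Gamma_t:=(\sigma D^2G\,\sigma)(t,X_t).$$

A *strategy* is a process $v=\sum_{i\ge0}v_i\chi_{(\tau_i,\tau_{i+1}]}$ with $\mathbb E\int_0^1|\sigma(X_t)v_t|^2dt<\infty$. Here $0=\tau_0\le\tau_1\le\dots\le1$ are stopping times that a.s. equal $1$ eventually, and $v_i$ is an $\mathcal F_{\tau_i}$-measurable vector. We let $N(v):=\#\{i\ge1:\tau_i<1\}$ and write $N(\rho,\rho']$ for the number of these trades in $(\rho,\rho']$. Strategies on a stochastic interval are defined in the same way. With

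$$x_t:=\sigma(X_t)(\varphi_t-v_{t+})$$

we have $\langle C(v)\rangle_t=\int_0^t|x_u|^2du$. For $p\in[2,\infty)$, $s\in[1,\infty]$ and real $n>0$ let

$$e_n^{p,s}:=\inf\{\|C_1(v)\|_{L_p}:\|N(v)\|_{L_s}\le n\},\qquad e_n:=e_n^{2,1}.$$

We recall two standard facts (see [12], Sections 3 and 4). Write $G(t,X_t)=F(t,B_t)$, where $F$ solves the backward heat equation. The spatial derivatives of $F$, taken along $B$, are continuous $L_2$-martingales on $[0,1)$, and $\sigma(X_t)\varphi_t=\nabla F(t,B_t)$. Moreover $\Gamma=D^2F$ if $X=B$, and $\Gamma=D^2F-\operatorname{diag}(\nabla F)$ if $X=S$. Two applications of Itô's isometry give the first fact:

$$\Gamma\text{ is a continuous }L_2\text{-martingale on }[0,1)\quad\text{and}\quad\mathbb E\int_0^1(1-t)|\Gamma_t|^2dt<\infty.\tag{2}$$

The second is that, between trading times,

$$dx_t=\Sigma_t\,dB_t\qquad\text{with}\quad|\Sigma_t-\Gamma_t|\le|x_t|.\tag{3}$$

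Indeed, $\Sigma=\Gamma$ if $X=B$, and $\Sigma=\Gamma+\operatorname{diag}(x)$ if $X=S$.

**Definition 2.1.** *Let $\varepsilon>0$ and let $\rho$ be a stopping time. The $\varepsilon$-rule started at $\rho$ is given by $\tau_0:=\rho$, $v_i:=\varphi_{\tau_i}$ and*

$$\tau_{i+1}:=\inf\Big\{t>\tau_i:\int_{\tau_i}^t|\sigma(X_u)(\varphi_u-\varphi_{\tau_i})|^2du=\varepsilon^2\Big\}\wedge1 .$$

*For $\rho=0$ we denote it by $v^\varepsilon$.*

Triggers of this type are used in event-based sampling [17]. Proposition 5.6 shows that the rule is a strategy.

On $\Omega\times[0,1)$ consider the measure $\mu:=\mathbb P\otimes\frac{dt}{1-t}$ and the function $f:=(1-t)|\Gamma_t|$. By (2), $f\in L_2(\mu)$. Put

$$K(\delta):=\inf_{f=f_0+f_1}\big\{\|f_0\|_{L_2(\mu)}+\delta\|f_1\|_{L_1(\mu)}\big\},\qquad D(\varepsilon):=\int\min\{\varepsilon f,f^2\}\,d\mu .$$

Thus $K(n^{-1/2})$ is the right-hand side of (1), and $D(\varepsilon)=\mathbb E\int_0^1\min\{\varepsilon|\Gamma_t|,(1-t)|\Gamma_t|^2\}dt$.

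**Definition 2.2.** *For $r,q\in[1,2]$ we write $g\in\mathbb B^0_{r,q}$ if $\int_0^1\|(1-t)\Gamma_t\|_{L_r}^q\frac{dt}{1-t}<\infty$.*

This is the heat-extension description of Besov spaces (compare [12], Theorem 3.1), taken at smoothness zero. Every $g$ belongs to $\mathbb B^0_{2,2}$, and Seppälä's condition reads $g\in\mathbb B^0_{2,1}$.

Finally, for a matrix $y\ne0$ with singular values $y_1,\dots,y_d$, let $\kappa(y)$ be the positive solution of

$$\kappa=\sum_{i=1}^d\frac{y_i^2}{\kappa+\sqrt{\kappa^2+4y_i^2}},$$

and let $\kappa(0):=0$. This is the trace of the solution of the matrix equation in [13]. One has $|y|/\sqrt6\le\kappa(y)\le|y|/\sqrt2$, with equality on the left if $d=1$. We define

$$A_t:=\int_0^t\kappa(\Gamma_u)\,du\qquad\text{for }t\in[0,1].$$

## 3. The basic result

**Theorem 3.1.** *There is an absolute constant $c\ge1$ such that the following holds for all $d\ge1$ and all $g(X_1)\in L_2$.*

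(i) *For every $\varepsilon>0$,*
$$\frac{D(\varepsilon)}c\le\inf_v\mathbb E\big[C_1(v)^2+\varepsilon^2N(v)\big]\le\mathbb E\big[C_1(v^\varepsilon)^2+\varepsilon^2N(v^\varepsilon)\big]\le cD(\varepsilon).$$

(ii) *For every $n>0$,*
$$\frac1{4c}K(n^{-1/2})\le e_n\le cK(n^{-1/2}),$$
*and the upper bound is achieved by one of the strategies $v^\varepsilon$.*

(iii) *One has $\lim_{n\to\infty}\sqrt n\,e_n=\mathbb EA_1\in[0,\infty]$.*

Part (i) solves, up to an absolute factor, the quadratic hedging problem with a fixed cost $\varepsilon^2$ per trade, whatever the size of this cost. Part (ii) identifies the approximation spaces.

**Corollary 3.2.**

(i) *One has $e_n=O(n^{-1/2})$ if and only if $g\in\mathbb B^0_{1,1}$.*

(ii) *Let $\alpha\in(0,\frac12)$, $\frac1r=\alpha+\frac12$ and $q\in[1,\infty]$. Then $(n^{\alpha-1/q}e_n)_{n\in\mathbb N}\in\ell_q$ if and only if $f$ belongs to the Lorentz space $L_{r,q}(\mu)$. In particular,*
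$$\sum_{n\ge1}\frac{(n^\alpha e_n)^r}n<\infty\quad\text{if and only if}\quad g\in\mathbb B^0_{r,r}.$$

**Proof.** Assertion (i) follows from Theorem 3.1(iii). By Theorem 3.1(ii) and $K\le\|f\|_{L_2(\mu)}$, the condition on $(e_n)$ in (ii) means that $f\in(L_2(\mu),L_1(\mu))_{2\alpha,q}$. This space is $L_{r,q}(\mu)$ by [3], Theorem 5.3.1. □

For the nets of [11] the relevant parameter is the smoothness index. For optimal stopping times the smoothness is zero along the whole scale, and the rate is determined by the integrability index. Slow convergence as in [15] still occurs.

**Example 3.3.** Let $X=B$, $d=1$ and $g(z)=\sum_{k\ge1}a_k\cos(2^kz)$ with $(a_k)\in\ell_2\setminus\bigcup_{r<2}\ell_r$. For $t\ge\frac12$ the density of $B_t$ modulo $2\pi$ is bounded below. Estimating a Fourier coefficient by the $L_1$-norm gives $\|\Gamma_t\|_{L_1}\ge c'|a_k|4^ke^{-4^k(1-t)/2}$ for all $k$. Hence $f\notin L_r(\mu)$ for all $r\in[1,2)$, and $e_n=O(n^{-\alpha})$ fails for every $\alpha>0$.

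## 4. $L_p$-errors and a fixed number of time-knots

Tail estimates for the error and for the number of trades are governed by the higher moments of $A_1$.

**Theorem 4.1.** *Let $p\in[2,\infty)$, $s\in[1,\infty]$ and $\frac1r=\frac1p+\frac1{2s}$.*

(i) *If $s<\infty$, then $e_n^{p,s}=O(n^{-1/2})$ as $n\to\infty$ if and only if $A_1\in L_r$.*

(ii) *If $e_n^{p,\infty}=O(n^{-1/2})$, then $A_1\in L_p$. Conversely, this rate holds if $A_1,g(X_1)\in L_q$ for some $q>p$.*

Under the constraint $N(v)\le n$, trades have to be saved for an unknown future. This changes the asymptotic constant.

**Theorem 4.2.** *Assume that $A_1,g(X_1)\in L_q$ for some $q>2$. Consider the continuous adapted solutions $Y\ge0$, with $\mathbb E\sup_tY_t<\infty$, of*

$$Y_t=2\,\mathbb E\Big(\int_t^1\sqrt{Y_u}\,dA_u\,\Big|\,\mathcal F_t\Big).\tag{4}$$

*There is one with largest initial value $Y_0$, and*

$$\lim_{n\to\infty}n\inf_{N(v)\le n}\mathbb EC_1(v)^2=Y_0\ \ge\ \mathbb EA_1^2 .$$

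So a fixed number of trades is strictly more expensive than the same number on average, unless $A_1$ is deterministic.

The assumption covers the usual pay-offs. Suppose that $g(X_1)$, as a function of $B_1$, belongs to $(L_q,\mathbb D_{1,q})_{\beta,\infty}$ for some $\beta\in(0,1)$, where $\mathbb D_{1,q}$ is the Gaussian Sobolev space. Then $\|\Gamma_t\|_{L_q}\le c(1-t)^{\beta/2-1}$ by [12], Theorem 3.1, so $A_1\in L_q$. For the binary option one can take $\beta=1/q$.

By [9], random nets do not improve on the rate $n^{-1/2}$. They can, however, be indispensable for reaching it.

**Example 4.3.** *Let $X=B$, $d=1$ and $\delta_n\downarrow0$. There is a bounded $g$ with $e_n^{p,\infty}=O(n^{-1/2})$ for all $p<\infty$ such that, for all large $n$, every strategy with $n$ deterministic trading times has $L_2$-error at least $\delta_n$.*

**Proof.** Choose a positive non-increasing sequence $(m_k)$ with $\sum_km_k<\frac12$ and $\delta_n^{-2}\sum_{k>n}m_k\to\infty$. Choose $\psi_k\in C_c^\infty(\mathbb R)$ with disjoint supports, $0\le\psi_k\le1$ and $\mathbb E\psi_k(B_1)^2\ge m_k$. We take $g(z):=\sum_k\psi_k(z)\sin(\ell_kz)$. Then $\Gamma=\sum_k\Gamma^{(k)}$, where $\Gamma^{(k)}$ belongs to the $k$th summand.

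Put $p_\ell(t):=\ell^2e^{-\ell^2(1-t)/2}$ and write $\psi_k(z)=\int\hat\psi_k(\xi)e^{i\xi z}d\xi$. Then

$$\big|\Gamma^{(k)}_t+p_{\ell_k}(t)\psi_k(B_t)\sin(\ell_kB_t)\big|\le\int|\hat\psi_k(\xi)|\,|p_{\ell_k+\xi}(t)-p_{\ell_k}(t)|\,d\xi .$$

By dominated convergence, the integral of the right-hand side over $t\in[0,1]$ tends to zero as $\ell_k\to\infty$. Let $I_k:=[1-3\ell_k^{-2},1-2\ell_k^{-2}]$ and $c_0:=\sqrt2(e^{-1}-e^{-3/2})$. As $\ell_k\to\infty$ with $\ell_1,\dots,\ell_{k-1}$ fixed, it follows that

- $\int_0^1|\Gamma_t^{(k)}|dt\le2\psi_k(B_1)+\xi_k$, where $\xi_k\to0$ in every $L_q$;
- $\int_{I_k}\|\Gamma_t^{(k)}\|_{L_2}dt\to c_0\|\psi_k(B_1)\|_{L_2}$;
- $\int_{I_j}\|\Gamma_t^{(k)}\|_{L_2}dt+\int_{I_k}\|\Gamma_t^{(j)}\|_{L_2}dt\to0$ for $j<k$.

We can therefore choose $\ell_k>2\ell_{k-1}$ recursively such that, for all $k$, $\|\xi_k\|_{L_k}\le2^{-k}$ and $\int_{I_k}\|\Gamma_t\|_{L_2}dt\ge c_0\sqrt{m_k}/2$. Then $A_1\le2+\sum_k\xi_k$ has all moments, and Theorem 4.1(ii) applies.

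Since $\varphi$ is a martingale, the squared error on a deterministic net $(t_i)$ is at least $\sum_i\int_{t_i}^{t_{i+1}}(t_{i+1}-t)\mathbb E\Gamma_t^2dt$. If there is no knot in $[1-3\ell_k^{-2},1-\ell_k^{-2}]$, then $I_k$ contributes at least $|I_k|\int_{I_k}\mathbb E\Gamma_t^2dt\ge c_0^2m_k/4$. At most $n$ of these disjoint intervals contain a knot. So the squared error is at least $\frac14c_0^2\sum_{k>n}m_k$. □

## 5. Proof of Theorem 3.1

### 5.1. The test function

For a $d\times d$ matrix $y$ let $w(y):=(1+|y|^2)^{-1/2}$. A *gauge* with constant $b\ge1$ is a $C^2$-map $\Pi$ from $\mathbb R^{d\times d}$ into the symmetric matrices such that, for all matrices $y$ and $k$,

$$\frac{w}{b}I\le\Pi(y)\le bwI,\qquad\|D\Pi(y)[k]\|\le bw^2|k|,\qquad\|D^2\Pi(y)[k,k]\|\le bw^3|k|^2,\tag{5}$$

and

$$\Delta(y):=I-2\operatorname{tr}(y^\top\Pi y)\,\Pi-4\,\Pi yy^\top\Pi\ \ge\ 0.\tag{6}$$

We put $\widetilde\Pi(y):=\Pi(y)+D\Pi(y)[y]$, so that $\|\widetilde\Pi\|\le2bw$.

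For $(y,z)\in\mathbb R^{d\times d}\times\mathbb R$ different from zero, let $\theta=\theta(y,z)$ be the positive solution of

$$\theta=\frac{z^2}\theta+\sum_i\frac{y_i^2}{\theta+\sqrt{\theta^2+4y_i^2}},\qquad\text{and put}\quad P(y,z):=\Big(\theta I+\sqrt{\theta^2I+4yy^\top}\Big)^{-1}.$$

**Lemma 5.1.**

(i) *$\Pi^0:=wI/\sqrt6$ is a gauge with $b=3$, and $\widetilde\Pi^0=w^3I/\sqrt6$.*

(ii) *$\Pi^1:=P(\cdot,1)$ is a gauge with $b=b(d)$, and its matrix $\Delta$ satisfies $\|\Delta\|\le2bw$. Moreover, $\operatorname{tr}(y^\top P(y,z)y)\to\kappa(y)$ as $z\downarrow0$.*

**Proof.** (i) We have $Dw[k]=-w^3\langle y,k\rangle$ and $D^2w[k,k]=-w^3|k|^2+3w^5\langle y,k\rangle^2$. Also $\Delta\ge(1-w^2|y|^2)I\ge0$.

(ii) The right-hand side of the equation for $\theta$ is smooth in $(\theta,y,z)$ for $\theta>0$, since the sum is the trace of a smooth matrix function. It decreases in $\theta$. Hence $\theta(y,z)$ is well defined, smooth and positively homogeneous of degree $1$. So $P$ is smooth, positive definite and homogeneous of degree $-1$, and compactness of the unit sphere gives (5).

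Diagonalizing $yy^\top$ shows that

$$2\theta P+4Pyy^\top P=I\qquad\text{and}\qquad\operatorname{tr}(y^\top Py)=\theta-z^2/\theta .$$

For $z=1$ we get $\Delta=2\Pi^1/\theta$ with $\theta\ge1$. The last claim follows from $\theta(y,0)=\kappa(y)$ for $y\ne0$, and is trivial for $y=0$. □

The first gauge gives the dimension-free estimates and the second gives the exact constants. In the rest of this section $c$ denotes constants that depend on $b$ only.

Fix a gauge, $\varepsilon>0$ and $\lambda\ge1$. For $t<1$ define

$$y_t:=\frac{(1-t)\Gamma_t}{\lambda\varepsilon},\qquad H_t:=\frac{1-t}\lambda\Pi(y_t),\qquad h_t:=\frac{1-t}\lambda w(y_t),\qquad a_t:=\operatorname{tr}(\Gamma_t^\top H_t\Gamma_t).$$

From now on $w,\Pi,\widetilde\Pi,\Delta$ are evaluated at $y_t$. Since $h_t=\varepsilon(|\Gamma_t|^2+\lambda^2\varepsilon^2(1-t)^{-2})^{-1/2}$, we have

$$h_t|\Gamma_t|^2\le\min\{\varepsilon|\Gamma_t|,(1-t)|\Gamma_t|^2\}\le\sqrt2\,\lambda\,h_t|\Gamma_t|^2.\tag{7}$$

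For $\Pi=\Pi^1$, homogeneity gives $H_t=\varepsilon P(\Gamma_t,\lambda\varepsilon/(1-t))$. For this gauge, therefore,

$$a_t/\varepsilon\le b|\Gamma_t|\qquad\text{and}\qquad a_t/\varepsilon\to\kappa(\Gamma_t)\quad\text{as }\varepsilon\downarrow0.\tag{8}$$

By (2) we can write $dy_t=-\frac{y_t}{1-t}dt+\sum_ky^k_t\,dB^k_t$. Put

$$Q_t:=w^2\sum_k|y_t^k|^2,\qquad R_t:=\lambda^{-1/2}h_t|\Gamma_t|^2+\lambda^{1/2}\varepsilon^2Q_t .$$

The process $R$ does not depend on the strategy. It will bound all terms caused by the fluctuations of $\Gamma$. The next lemma shows that it is small compared with $h|\Gamma|^2$ when $\lambda$ is large.

**Lemma 5.2.** *For every stopping time $\rho\le1$,*
$$\mathbb E\int_\rho^1R_t\,dt\le\frac5{\sqrt\lambda}\,\mathbb E\int_\rho^1h_t|\Gamma_t|^2dt<\infty .$$

**Proof.** Let $\Psi(y):=|y|\arctan|y|-\frac12\log(1+|y|^2)$. This function is smooth, has a bounded gradient and satisfies $0\le\Psi(y)\le|y|^2/2$. The eigenvalues of its Hessian are $w^2$ and $|y|^{-1}\arctan|y|\ge w^2$. Moreover,

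$$\langle\nabla\Psi(y),y\rangle=|y|\arctan|y|\le\tfrac\pi2w|y|^2 .$$

For $T<1$, Itô's formula thus gives

$$\frac12\,\mathbb E\int_{\rho\wedge T}^TQ_t\,dt\le\frac12\,\mathbb E|y_T|^2+\frac\pi2\,\mathbb E\int_\rho^1\frac{w|y_t|^2}{1-t}dt .$$

Since $\mathbb E|\Gamma_t|^2$ is non-decreasing, (2) implies that $(1-T)^2\mathbb E|\Gamma_T|^2\le2\int_T^1(1-t)\mathbb E|\Gamma_t|^2dt\to0$ as $T\uparrow1$. Using $h_t|\Gamma_t|^2=\lambda\varepsilon^2w|y_t|^2/(1-t)$ we obtain

$$\varepsilon^2\,\mathbb E\int_\rho^1Q_t\,dt\le\frac\pi\lambda\,\mathbb E\int_\rho^1h_t|\Gamma_t|^2dt .$$

This proves the inequality because $1+\pi\le5$. Finiteness follows from (2) and (7). □

Now let $v$ be an adapted step process with finitely many trades on each $[0,T]$, $T<1$. With $\Phi(z):=1-((1-z)^+)^2$ define

$$Z_t:=\varepsilon^{-2}x_t^\top H_tx_t,\qquad U_t:=\varepsilon^2\Phi(Z_t)\in[0,\varepsilon^2],\qquad\mathcal R_t:=R_t+\lambda^{1/2}\varepsilon^2Z_t .$$

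We write $O(\mathcal R)$ for a process whose absolute value is at most $c\mathcal R$ on $\{Z\le1\}$.

**Lemma 5.3.** *There is a continuous local martingale $M$ on $[0,1)$ such that, between trading times,*

$$\varepsilon^2dZ=\big[a-\lambda^{-1}x^\top\widetilde\Pi x+O(\mathcal R)\big]dt+dM,\tag{9}$$

$$dU=\chi_{\{Z<1\}}\big[2a-|x|^2+x^\top\Delta x-\lambda^{-1}\Phi'(Z)\,x^\top\widetilde\Pi x+O(\mathcal R)\big]dt+\Phi'(Z)\,dM.\tag{10}$$

*Moreover, $d\langle M\rangle\le c\varepsilon^2(h|\Gamma|^2+\mathcal R)\,dt$ on $\{Z\le1\}$.*

**Proof.** By Itô's formula and (5),

$$dH=(-\lambda^{-1}\widetilde\Pi+H^0)\,dt+\sum_{k=1}^dH^kdB^k,\qquad\|H^0\|\le bhQ,\qquad\sum_{k=1}^d\|H^k\|^2\le b^2h^2Q .$$

Let $\Sigma_k$ be the $k$th column of the matrix $\Sigma$ in (3). Then $\varepsilon^2Z=x^\top Hx$ has the drift

$$\operatorname{tr}(\Sigma^\top H\Sigma)-\lambda^{-1}x^\top\widetilde\Pi x+x^\top H^0x+2\sum_{k=1}^dx^\top H^k\Sigma_k$$

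and the martingale part $dM=\sum_{k=1}^d(2x^\top H\Sigma_k+x^\top H^kx)\,dB^k$.

Put $\alpha^2:=h|\Gamma|^2$ and $\beta^2:=\varepsilon^2(Q+Z)$, so that $\alpha\beta+\beta^2\le2\mathcal R$. On $\{Z\le1\}$ we have $h|x|^2\le b\varepsilon^2Z\le b\varepsilon^2$, and hence $h|x|^2(1+Q)\le b\beta^2$. On this set each of the terms

$$|\operatorname{tr}(\Sigma^\top H\Sigma)-a|\le bh(2|\Gamma||x|+|x|^2),\qquad|x^\top H^0x|\le bh|x|^2Q,$$

$$\Big|\sum_kx^\top H^k\Sigma_k\Big|\le bh|x|(|\Gamma|+|x|)\sqrt Q$$

is therefore at most $c(\alpha\beta+\beta^2)$. This proves (9).

Still on $\{Z\le1\}$, the integrand of $M/\varepsilon$ is the sum of two vectors. The first is $2\Gamma^\top Hx/\varepsilon=2y^\top\Pi x$ and has norm at most $c\alpha$. The second has norm at most $bh|x|^2(2+\sqrt Q)/\varepsilon\le c\beta$. This gives the bound on $\langle M\rangle$ and

$$\varepsilon^2d\langle Z\rangle=\varepsilon^{-2}d\langle M\rangle=\big[4|y^\top\Pi x|^2+O(\mathcal R)\big]dt .$$

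Since $\Phi'(z)=2(1-z)^+$ is Lipschitz, the Itô–Tanaka formula yields $dU=\varepsilon^2\Phi'(Z)dZ-\chi_{\{Z<1\}}\varepsilon^2d\langle Z\rangle$. Finally, $aZ=\operatorname{tr}(y^\top\Pi y)\,x^\top\Pi x$, so (6) gives

$$2aZ+4|y^\top\Pi x|^2=|x|^2-x^\top\Delta x.\tag{11}$$

Inserting this identity proves (10). □

### 5.2. Lower bounds

**Proposition 5.4.** *For every strategy and all stopping times $\rho\le\rho'\le1$,*

$$2\,\mathbb E\int_\rho^{\rho'}a\,dt\le\Big(1+\frac c{\sqrt\lambda}\Big)\mathbb E\int_\rho^{\rho'}|x|^2dt+\varepsilon^2\,\mathbb EN(\rho,\rho']+\frac c{\sqrt\lambda}\,\mathbb E\int_0^1h|\Gamma|^2dt+\varepsilon^2\,\mathbb P(\rho'<1).$$

**Proof.** On $\{Z\ge1\}$ we have $2a\le2aZ\le|x|^2$ by (11). On $\{Z<1\}$ we use (10) with $\Delta\ge0$, $\|\widetilde\Pi\|\le2b$ and $\varepsilon^2Z\le b|x|^2/\lambda$. In both cases, between trading times,

$$dU+(1+c\lambda^{-1/2})|x|^2dt\ge(2a-cR)\,dt+\Phi'(Z)\,dM .$$

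A trade lowers $U$ by at most $\varepsilon^2$, and $U\ge0$. We integrate from $\rho\wedge T$ to $\rho'\wedge T$, where $T<1$, and take expectations after localizing the martingale term. As $U$ is bounded, the localization can be removed. We get

$$2\,\mathbb E\int_{\rho\wedge T}^{\rho'\wedge T}a\,dt\le\Big(1+\frac c{\sqrt\lambda}\Big)\mathbb E\int_\rho^{\rho'}|x|^2dt+\varepsilon^2\mathbb EN(\rho,\rho']+c\,\mathbb E\int_0^1R\,dt+\mathbb EU_{\rho'\wedge T}.$$

Since $\Phi(z)\le2z$, the last term is at most $\varepsilon^2\mathbb P(\rho'<1)+2b(1-T)\mathbb E|x_T|^2$. Because $\int_0^1\mathbb E|x_t|^2dt<\infty$, we have $(1-T)\mathbb E|x_T|^2\to0$ along some sequence $T\uparrow1$. Lemma 5.2 completes the proof. □

**Corollary 5.5.** *Assume $\mathbb EA_1<\infty$. Let $(v^n)$ be strategies, with errors $C^n$ and trade counts $N^n$, such that $\sup_nn\mathbb E(C_1^n)^2<\infty$. Then, for $\eta>0$ and stopping times $\rho\le\rho'\le1$,*

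$$2\eta\,\mathbb E(A_{\rho'}-A_\rho)\le\liminf_{n\to\infty}\mathbb E\Big[n\big(\langle C^n\rangle_{\rho'}-\langle C^n\rangle_\rho\big)+\frac{\eta^2}nN^n(\rho,\rho']\Big].\tag{12}$$

**Proof.** Apply Proposition 5.4 with $\Pi^1$ and $\varepsilon=\eta/n$, and multiply by $n$. Let $n\to\infty$, using (8) and $nh|\Gamma|^2\le\eta|\Gamma|$. Then let $\lambda\to\infty$. □

### 5.3. Upper bounds

**Proposition 5.6.** *There is an absolute constant $c$ such that the $\varepsilon$-rule started at $\rho$ satisfies*

$$\varepsilon^2\,\mathbb EN(\rho,1]\le\mathbb E\int_\rho^1|x_t|^2dt\le c\,\mathbb E\int_\rho^1\min\{\varepsilon|\Gamma_t|,(1-t)|\Gamma_t|^2\}\,dt .$$

**Proof.** The first inequality holds pathwise. The trading times cannot accumulate before time $1$, since $\varphi$ and $X$ are continuous. We may therefore use Lemma 5.3, with $\Pi^0$ and $\lambda=1$. We have $\Delta\le I$, $2a\le R$, and $\varepsilon^2Z\le U$ on $\{Z\le1\}$. So (10) gives, with an absolute constant $c_1$,

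$$dU\le\big[c_1(R+U)-\Phi'(Z)w^3|x|^2/\sqrt6\,\big]dt+\Phi'(Z)\,dM .$$

For $t\in[\tau_i,\tau_{i+1})$ let $\zeta_t:=\varepsilon^{-2}\int_{\tau_i}^t|x_u|^2du\in[0,1]$, and put $V_t:=e^{-c_1t}(2-\zeta_t)U_t$. Between trading times, up to a local martingale,

$$e^{c_1t}dV\le\big[2c_1R-\gamma|x|^2\big]dt,\qquad\text{where }\gamma:=\Phi(Z)+\Phi'(Z)w^3/\sqrt6 .$$

The process $V$ is non-negative, starts from $V_\rho=0$, and jumps down to zero at each trade. By localization,

$$\mathbb E\int_\rho^1\gamma|x|^2dt\le2c_1e^{c_1}\,\mathbb E\int_\rho^1R\,dt .$$

In view of Lemma 5.2 and (7), it remains to check that $|x|^2\le7\gamma|x|^2+5h|\Gamma|^2$. There are three cases.

- If $Z\ge1$, then $\gamma=1$.
- If $|y|\le1$, then $w^3/\sqrt6\ge\frac17$. Since $\Phi+\Phi'\ge1$, we get $\gamma\ge\frac17$.
- If $Z<1<|y|$, then $h^2|\Gamma|^2=\varepsilon^2w^2|y|^2\ge\varepsilon^2/2$. Hence $|x|^2<\sqrt6\,\varepsilon^2/h\le2\sqrt6\,h|\Gamma|^2$. □

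**Proposition 5.7.** *Assume $\mathbb EA_1<\infty$ and $0\le T_0<T_1<1$. There are strategies on $(T_0,T_1]$, indexed by $\varepsilon>0$, such that both $\varepsilon N(T_0,T_1]$ and $\varepsilon^{-1}\int_{T_0}^{T_1}|x_t|^2dt$ converge to $A_{T_1}-A_{T_0}$ in $L_1$ as $\varepsilon\downarrow0$.*

**Proof.** Fix $\lambda$ and use $\Pi^1$. Reset the position to $\varphi$ at $T_0$ and whenever $Z$ reaches $1$. These are hitting times of ellipsoids, as in [13]. By continuity, the number $N$ of trades in $(T_0,T_1]$ is finite. We have $Z<1$ throughout, and at each trade $Z$ and $U/\varepsilon^2$ drop from $1$ to $0$. So the integrals of the right-hand sides of (9) and (10) over $[T_0,T_1]$ are $\varepsilon^2(N+Z_{T_1})$ and $\varepsilon^2N+U_{T_1}$, respectively.

We divide both identities by $\varepsilon$. Since $w|x|^2\le b\lambda\varepsilon^2/(1-T_1)$, the terms $x^\top\widetilde\Pi x$, $x^\top\Delta x$ and $\lambda^{1/2}\varepsilon^2Z$ are uniformly of order $\varepsilon^2$. By Lemmas 5.2 and 5.3 and by (7), the martingale terms have second moments of order $\varepsilon^3$. The term $a$ is handled by (8), and $R$ by Lemma 5.2. With $J:=A_{T_1}-A_{T_0}$ we obtain

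$$\limsup_{\varepsilon\downarrow0}\ \mathbb E\Big[|\varepsilon N-J|+\Big|\varepsilon N+\frac1\varepsilon\int_{T_0}^{T_1}|x|^2dt-2J\Big|\Big]\le\frac c{\sqrt\lambda}\,\mathbb EA_1 .$$

Now let $\lambda=\lambda(\varepsilon)$ tend to infinity sufficiently slowly. □

### 5.4. Conclusion

**Proof of Theorem 3.1.** (i) The upper bound is Proposition 5.6. For the lower bound apply Proposition 5.4 with $\Pi^0$, $\rho=0$ and $\rho'=1$. Here $a=h|\Gamma|^2/\sqrt6$ and the constant $c$ is absolute. Choose an absolute $\lambda$ with $c/\sqrt\lambda\le1/\sqrt6$. The finite term $\mathbb E\int_0^1h|\Gamma|^2dt$ on the right can then be absorbed, and

$$\frac1{\sqrt6}\,\mathbb E\int_0^1h|\Gamma|^2dt\le2\,\mathbb E\big[C_1(v)^2+\varepsilon^2N(v)\big].$$

Now use (7).

(ii) Let $c\ge1$ be the constant from (i). If $f=0$, then (i) gives $e_n=0$. Otherwise $D(\varepsilon)/\varepsilon^2$ decreases continuously from $\infty$ to $0$, and we choose $\varepsilon=\varepsilon_n$ with $D(\varepsilon)=n\varepsilon^2$.

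Splitting $f$ at the level $\varepsilon$ gives $K(n^{-1/2})\le2\sqrt n\,\varepsilon$. On the other hand, for any decomposition $f=f_0+f_1$,

$$n\varepsilon^2=\int f\,(f\wedge\varepsilon)\,d\mu\le\|f_0\|_{L_2(\mu)}\sqrt{D(\varepsilon)}+\varepsilon\|f_1\|_{L_1(\mu)} .$$

Therefore

$$\sqrt n\,\varepsilon\le K(n^{-1/2})\le2\sqrt n\,\varepsilon.\tag{13}$$

Note that $D(u\varepsilon')\le uD(\varepsilon')$ for $u\ge1$ and $\varepsilon'>0$. By (i), the strategy $v=v^{c\varepsilon}$ satisfies $\mathbb E[C_1(v)^2+c^2\varepsilon^2N(v)]\le c^2n\varepsilon^2$. So $\mathbb EN(v)\le n$ and $\|C_1(v)\|_{L_2}\le c\sqrt n\,\varepsilon$. The lower bound in (i), taken at $\varepsilon/(2c)$, gives

$$e_n^2\ge\frac1cD\Big(\frac\varepsilon{2c}\Big)-\frac{n\varepsilon^2}{4c^2}\ge\frac{n\varepsilon^2}{4c^2}.$$

Together with (13) this proves (ii).

(iii) We may assume $f\ne0$. Then $\varepsilon_n\to0$, so $n\varepsilon_n=D(\varepsilon_n)/\varepsilon_n\to\|f\|_{L_1(\mu)}$. If $\mathbb EA_1=\infty$, it follows that $\sqrt n\,e_n\to\infty$.

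Let $\mathbb EA_1<\infty$, so that $\sqrt n\,e_n$ is bounded. Apply (12) to almost optimal strategies, with $\rho=0$, $\rho'=1$ and $\eta=\mathbb EA_1$. This gives $\liminf_nne_n^2\ge(\mathbb EA_1)^2$.

For the converse, use Proposition 5.7 on $(0,T]$ and the $\varepsilon$-rule after $T$. By Proposition 5.6, the upper limits of $\varepsilon\mathbb EN$ and of $\varepsilon^{-1}\mathbb EC_1^2$ are both at most $m_T:=\mathbb EA_T+c\,\mathbb E(A_1-A_T)$. Taking $\varepsilon=m/n$ with $m>m_T$ yields $\limsup_nne_n^2\le m^2$. Let $m\downarrow m_T$ and $T\uparrow1$. □

## 6. Proofs of Theorems 4.1 and 4.2

### 6.1. Raising the threshold in stages

**Lemma 6.1.** *Let $p\in[2,\infty)$, $q\in(1,\infty)$, $n\ge1$ and $m>0$. Let $\rho$ be a stopping time such that $J:=\int_\rho^1|\Gamma_t|dt$ satisfies $\|J\|_{L_q}\le m$. The following holds with $c=c(p,q)$.*

(i) *If $\frac1q=\frac1p+\frac1{2s}$ with $s\in[1,\infty)$, there is a strategy on $(\rho,1]$ with $\|N\|_{L_s}\le cn$ and $\|C_1-C_\rho\|_{L_p}\le cm/\sqrt n$.*

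(ii) *If $q>p$ and $g(X_1)\in L_q$, there is a strategy on $(\rho,1]$ with $N\le cn$ and*
$$\|C_1-C_\rho\|_{L_p}\le cm/\sqrt n+c\|g(X_1)\|_{L_q}/n .$$

**Proof.** Let $\gamma:=q/s$ in case (i) and $\gamma:=1-q/p$ in case (ii). In both cases $\gamma<2$. Put $n_k:=\lceil n2^{k\gamma}\rceil$, $\varepsilon_k:=m2^k/n_k$ and $\rho_0:=\rho$. From $\rho_k$ on, follow the $\varepsilon_k$-rule until its $n_k$th trade. Call the time of this trade $\rho_{k+1}$, with $\rho_{k+1}:=1$ if there is none.

Let $E_k:=\{\rho_k<1\}$. Proposition 5.6 gives $\varepsilon_k^2n_k\mathbb P(E_{k+1})\le c\varepsilon_k\mathbb E[J\chi_{E_k}]$, that is,

$$2^k\,\mathbb P(E_{k+1})\le c\,\mathbb E[\chi_{E_k}J/m].$$

For $\Xi_l:=\max_{k\le l}2^k\chi_{E_k}$, Hölder's inequality then yields

$$\mathbb E\,\Xi_l^q\le1+c\,\mathbb E\Big[\frac Jm\sum_{k<l}2^{k(q-1)}\chi_{E_k}\Big]\le1+c\,(\mathbb E\,\Xi_l^q)^{1-1/q}.$$

Hence $\Xi:=\sup_l\Xi_l$ satisfies $\|\Xi\|_{L_q}\le c$. In particular, a.s. only finitely many stages occur. Pathwise,

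$$\int_\rho^1|x_t|^2dt\le\sum_k\varepsilon_k^2n_k\chi_{E_k}\le c\,\frac{m^2}n\,\Xi^{2-\gamma}.$$

In both cases $(2-\gamma)p/2\le q$. So the Burkholder–Davis–Gundy inequality bounds the $L_p$-norm of the maximal error by $cm/\sqrt n$. In case (i) we also have $N\le\sum_kn_k\chi_{E_k}\le cn\,\Xi^{q/s}$, which completes this case.

In case (ii), $\gamma<0$. Let $l$ be the first index with $n2^{l\gamma}<1$, and hold the position $0$ from $\rho_l$ on. Then $N\le\sum_{k<l}n_k\le cn$. The error after $\rho_l$ equals $\chi_{E_l}[g(X_1)-\mathbb E(g(X_1)|\mathcal F_{\rho_l})]$. Since $\mathbb P(E_l)\le c2^{-lq}$, its $L_p$-norm is at most

$$2\|g(X_1)\|_{L_q}\mathbb P(E_l)^{1/p-1/q}\le c\|g(X_1)\|_{L_q}2^{l\gamma}\le c\|g(X_1)\|_{L_q}/n.\qquad\square$$

### 6.2. Proof of Theorem 4.1

If $r=1$, then $p=2$ and $s=1$, and the assertion is Corollary 3.2(i). In all other cases sufficiency follows from Lemma 6.1 with $\rho=0$.

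For necessity let $s\in[1,\infty]$. By the Doob and Burkholder–Davis–Gundy inequalities there are, for large $n$, strategies with $\|N^n\|_{L_s}\le n$ and $\|n\langle C^n\rangle_1\|_{L_{p/2}}\le L$. Since $e_n\le e_n^{p,s}$, Theorem 3.1 gives $\mathbb EA_1<\infty$.

Fix $l\in\mathbb N$ and $\eta>0$. Put

$$\rho_k:=\inf\{t:A_t=2^k\}\wedge1,\qquad\eta_k:=\eta\,2^{k(2r/p-1)},\qquad W:=A_1\wedge2^l .$$

Apply (12) to $\rho_k,\rho_{k+1},\eta_k$, multiply by $2^{k(r-1)}/\eta_k$, and sum over $0\le k<l$. The resulting left-hand side is at least $c_r(\mathbb EW^r-1)$ with $c_r>0$. On the right, the increments of $n\langle C^n\rangle$ carry the weights $\eta^{-1}2^{kr(1-2/p)}$, and those of $N^n/n$ carry the weights $\eta2^{kr(1-1/s)}$. On $\{\rho_k<1\}$ we have $2^k\le W$. Hence, by Hölder's inequality,

$$c_r(\mathbb EW^r-1)\le\frac L\eta(\mathbb EW^r)^{1-2/p}+\eta\,(\mathbb EW^r)^{1-1/s}.$$

For $\eta=c_r/2$ this bounds $\mathbb EW^r$ independently of $l$. So $A_1\in L_r$. □

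### 6.3. Proof of Theorem 4.2

Write $\bar e_n:=e_n^{2,\infty}$. By Theorem 4.1, $n\bar e_n^2$ is bounded.

(a) *Construction of a solution.* For $\delta\in(0,1]$ start from $Y^{\delta,0}:=0$ and define

$$Y_t^{\delta,k+1}:=\delta+2\,\mathbb E\Big(\int_t^1\sqrt{Y_u^{\delta,k}}\,dA_u\,\Big|\,\mathcal F_t\Big).$$

These processes increase in $k$ and in $\delta$. By the inequalities of Doob and Hölder, the numbers $m_k:=\|\sup_tY_t^{\delta,k}\|_{L_{q/2}}$ satisfy $m_{k+1}\le1+c\sqrt{m_k}\,\|A_1\|_{L_q}$, so they are bounded.

Letting $k\to\infty$ gives a solution $Y^\delta$ of (4) with $\delta$ added to the right-hand side. Letting $\delta\downarrow0$ gives a solution $Y^*$ of (4) in the stated class. Both have continuous versions because the filtration is Brownian and $dA\ll dt$. It suffices to prove that, for every solution $Y$ in this class,

$$Y_0\le\liminf_nn\bar e_n^2\le\limsup_nn\bar e_n^2\le Y_0^*,\qquad\text{and that}\quad\mathbb EA_1^2\le Y_0^*.$$

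(b) *Lower bound.* Fix $\delta>0$ and a partition $0=t_0<\dots<t_l=1$. Along a subsequence, choose strategies with $N^n\le n$ and $n\mathbb E(C_1^n)^2\to\liminf_nn\bar e_n^2$. We may assume that $N^n(0,t_j]/n\to\nu_j$ weakly in $L_2(\mathcal F_{t_j})$ for all $j$. Then $0=\nu_0\le\dots\le\nu_l\le1$.

For $E\in\mathcal F_{t_j}$, apply (12) with $(\rho,\rho')=(t_j,t_{j+1})$ on $E$ and $\rho=\rho'=1$ off $E$. Summing over finitely many such sets and over $j$, we get

$$\liminf_nn\bar e_n^2\ge\sum_j\mathbb E\big[2\eta_j(A_{t_{j+1}}-A_{t_j})-\eta_j^2(\nu_{j+1}-\nu_j)\big]\tag{14}$$

for all $\mathcal F_{t_j}$-measurable $\eta_j>0$ with finitely many values. By approximation, (14) holds for all non-negative $\eta_j\in L_2(\mathcal F_{t_j})$.

Take $\beta_j:=1+\delta-\nu_j$ and $\eta_j:=\sqrt{Y_{t_j}}/\beta_j$. By (4), $Y_1=0$ and $\beta_{j+1}\le\beta_j$,

$$\frac{Y_0}{1+\delta}=\sum_j\mathbb E\Big[\frac{Y_{t_j}}{\beta_j}-\frac{Y_{t_{j+1}}}{\beta_{j+1}}\Big]\le\sum_j\mathbb E\Big[\frac2{\beta_j}\int_{t_j}^{t_{j+1}}\sqrt Y\,dA-\frac{Y_{t_{j+1}}}{\beta_j^2}(\nu_{j+1}-\nu_j)\Big].$$

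Let $\omega$ be the largest oscillation of $Y$ on an interval of the partition. The last sum differs from the right-hand side of (14) by at most $2\delta^{-1}\mathbb E[\sqrt\omega A_1]+\delta^{-2}\mathbb E\omega$. By dominated convergence this tends to zero with the mesh. Letting also $\delta\downarrow0$ proves the lower bound.

(c) *Upper bound.* Fix $\delta\in(0,1]$ and put

$$\beta_t:=\exp\Big(-\int_0^t\frac{dA_u}{\sqrt{Y_u^\delta}}\Big),\qquad\eta_t:=\frac{\sqrt{Y_t^\delta}}{\beta_t}\ge\sqrt\delta .$$

Then $d\beta=-dA/\eta$, and $Y^\delta/\beta+\int_0^\cdot\eta\,dA$ is a positive local martingale. Consequently,

$$\int_0^1\frac{dA}\eta\le1\qquad\text{and}\qquad\mathbb E\int_0^1\eta\,dA\le Y_0^\delta .$$

By the Cauchy–Schwarz inequality, $\mathbb EA_1^2\le Y_0^\delta$, and hence $\mathbb EA_1^2\le Y_0^*$.

Choose $T<1$ and $\delta'>0$ such that $\|\int_\rho^1|\Gamma_t|dt\|_{L_q}\le\delta$ for every stopping time $\rho$ with $\mathbb P(\rho<T)\le2\delta'$. Truncate the continuous process $\eta$ at a high level and then discretize it. This gives a partition $(t_j)$ of $[0,T]$ and a process $\eta'=\sum_j\eta'_j\chi_{(t_j,t_{j+1}]}$, where $\eta'_j>0$ is $\mathcal F_{t_j}$-measurable with finitely many values, such that

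$$\mathbb E\int_0^T\eta'\,dA\le Y_0^\delta+\delta,\qquad\mathbb P\Big(\int_0^T\frac{dA}{\eta'}>1+\delta\Big)\le\delta' .$$

On $(t_j,t_{j+1}]$ use the strategy of Proposition 5.7 with $\varepsilon=\eta'_j/n$. Then, in $L_1$,

$$n\langle C\rangle_T\to\int_0^T\eta'\,dA\qquad\text{and}\qquad\frac{N(0,T]}n\to\int_0^T\frac{dA}{\eta'} .$$

Let $\rho_n$ be the minimum of $T$ and the time of trade number $\lceil(1+2\delta)n\rceil$. For large $n$ we have $\mathbb P(\rho_n<T)\le2\delta'$. At $\rho_n$ switch to the strategy of Lemma 6.1(ii), with $p=2$, $m=\delta$, and $\delta n$ in place of $n$.

For large $n$ the resulting strategy makes at most $(1+c\delta)n$ trades. It satisfies $\limsup_nn\mathbb EC_1^2\le Y_0^\delta+c\delta$, where $c=c(q)$. Therefore

$$\limsup_nn\bar e_n^2\le(1+c\delta)(Y_0^\delta+c\delta),$$

and letting $\delta\downarrow0$ completes the proof. □
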